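# Unit distances and rigidity: an elementary proof by sorting semicircles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach, Raz and Solymosi proved a structure theorem for planar sets with nearly $n^{4/3}$ unit distances. They deduced that a conjecture on rigid frameworks implies the bound $O(n^{4/3}/\log^{1/12}n)$. We give short proofs of both results from first principles. A sorting argument replaces polynomial partitioning, and a dimension count replaces Milnor's theorem. The Spencer–Szemerédi–Trotter bound, an input to the original proof, becomes a by-product.

## 1. Introduction

Let $u(P)$ be the number of unit-distance pairs in a finite set $P\subset\mathbb R^2$, and let $u(n)$ be its maximum over $n$-point sets. The symbols $\lesssim,\gtrsim,\approx$ suppress constant factors.

A graph placed in the plane is *rigid* if every sufficiently close placement with the same edge lengths is congruent to it. A *unit graph* is a graph whose vertices are distinct points of the plane and whose edges have length 1. Not every unit pair has to be an edge.

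### Known results

Spencer, Szemerédi and Trotter [10] proved that $u(n)=O(n^{4/3})$. Raz and Solymosi [8] proved that a graph with $v$ vertices, no three collinear, and at least $Cv^{3/2}(\log v)^C$ edges has a rigid subgraph on at least three vertices.

Pach, Raz and Solymosi [7, Conjecture 7] conjectured that $\gtrsim v^{7/6}$ edges force a rigid subgraph on at least four vertices, provided that no vertex has all its neighbours on a line. Their main theorem [7, Theorem 8] says that this Rigidity Conjecture implies $u(n)=O(n^{4/3}/\log^{1/12}n)$. They derive it from a Structure Theorem [7, Theorem 6].

OpenAI [6] has since proved unconditionally that $u(n)=O(n^\beta)$ for some unspecified $\beta<4/3$. That conclusion is stronger, but its proof is far longer and combines cuttings, entropy, heights and valuations. We do not use it. The simplest previous proof that I know of the two theorems in [7] is the original one.

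### Statements

We need only the following consequence of the Rigidity Conjecture.

> **(R)** A bipartite unit graph on $v$ vertices that has no rigid subgraph on at least four vertices has $O(v^{7/6})$ edges.

To deduce (R), repeatedly delete vertices of degree at most 2, losing at most $2v$ edges. Every remaining vertex has three neighbours on a circle, and these are not collinear. The conjecture therefore bounds the number of remaining edges by $O(v^{7/6})$.

**Theorem 1.** *Statement (R), and hence the Rigidity Conjecture, implies*
$$u(n)=O\!\left(\frac{n^{4/3}}{\log^{1/12}n}\right).$$

**Theorem 2 (Structure Theorem).** *Let $h=h(n)\to\infty$ with $h\lesssim n^{1/6}$. Let $P$ be a set of $n$ points with $u(P)\ge n^{4/3}/h$, where $n$ is large. Then there are a set $P'\subseteq P$ with $|P'|\approx n^{1/3}h^4$ and $k\gtrsim n^{2/3}/h^5$ bipartite unit graphs $(U_i\cup V_i,E_i)$ such that*

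- *$2\le |U_i|,|V_i|\lesssim h^6$ and $|E_i|\gtrsim h^7$;*
- *the $U_i$ are pairwise disjoint subsets of $P$, and the $V_i$ are subsets of $P'$.*

The condition $h\lesssim n^{1/6}$ is implicit in [7], since $|P'|\le n$.

### What is new

The proof in [7] rests on three outside theorems: Guth's polynomial partitioning for varieties [3], Milnor's bound on Betti numbers [5], and the Spencer–Szemerédi–Trotter bound. The proof below uses no outside result beyond elementary calculus and linear algebra.

The main simplification is Lemma 3, which partitions the *edges* by cutting a sorted list. No edge is lost, so there are no incidences on cell boundaries to estimate. Theorem 1 then follows from one direct count. It needs neither the Structure Theorem nor the selection of congruent rigid subgraphs.

Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. Section 6 improves the exponent $1/12$ to $1/6-o(1)$. It also shows that the literal wording of the Rigidity Conjecture has a counterexample, which is why we work with (R). Our proofs do not use that counterexample.

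**Credit.** Partitioning twice, and using the scarcity of distances in small rigid graphs, are ideas from [7]. Cutting at every $q$-th level comes from Matoušek's construction of cuttings [4, §4.7]. The perturbation in Lemma 5 is a standard device of real algebraic geometry [1].

## 2. Sorting semicircles

**Lemma 3.** *Let $r,s,q$ be positive integers. Let $G$ be a bipartite unit graph with sides $A,B$, where $|A|\le r^2s$ and $|B|\le rq$. Then the edges of $G$ can be partitioned into $O(r^2)$ subgraphs, each with at most $s$ vertices in $A$ and at most $2q$ in $B$. Moreover, deleting one $A$-vertex from each subgraph makes their $A$-sides pairwise disjoint.*

*Proof.* **Sorting.** Rotate the plane so that the points of $A$ have distinct $x$-coordinates. Cut the unit circle about each point of $B$ into its closed upper and lower halves. This gives $N\le 2rq$ arcs. List the edges as $a_1b_1,a_2b_2,\dots$, with the points $a_t\in A$ running from left to right. Let $\gamma_t$ be an arc centred at $b_t$ that contains $a_t$.

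At *time* $t$, rank the arcs from bottom to top by their height on the vertical line through $a_t$. An arc that misses this line has height $+\infty$. Break ties by putting $\gamma_t$ first, and otherwise by a fixed order. The rank of $\gamma_t$ at time $t$ is then one more than the number of arcs strictly below $a_t$. In particular, it depends only on the point $a_t$.

Any two arcs exchange order $O(1)$ times. Indeed, the comparison of their heights can change only at the $x$-coordinates of their four endpoints and their at most two common points. The preference for $\gamma_t$ matters only when $a_t$ is a common point and $b_t$ is one of their centres, which happens at most four times. Hence the absolute changes in rank, summed over all arcs and all steps $t\to t+1$, total $O(N^2)$.

**Bands.** Choose a residue $c$ modulo $q$, and put a divider after every rank congruent to $c$. This cuts the ranks $1,\dots,N$ into at most $2r+1$ *bands*, each of at most $q$ ranks. Each gap between consecutive ranks receives a divider for exactly one $c$. So we can choose $c$ such that arcs enter a new band only
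$$O(N^2/q)=O(r^2q)$$
times in total.

Assign the edge $a_tb_t$ to the band containing $\gamma_t$ at time $t$. The edges at any one vertex of $A$ are consecutive in time, and they all go to the same band.

**Runs.** Read the edges of each band in time order and cut them greedily into *runs*. Start a new run whenever the next edge would give the current run $s+1$ vertices in $A$ or $2q+1$ vertices in $B$. These runs are our subgraphs. A run can end for three reasons.

1. *It is the last run of its band.* There are at most $2r+1$ such runs.
2. *The next edge brings an $(s+1)$-st vertex of $A$.* Then the $s$ vertices of $A$ in this run occur in no later run. There are at most $|A|/s\le r^2$ such runs.
3. *The next edge brings a $(2q+1)$-st vertex of $B$.* From the start of this run to the start of the next, inclusive, at least $2q+1$ different arcs appear in the band. At most $q$ were there at the start, so more than $q$ have entered. There are $O(r^2q)/q=O(r^2)$ such runs.

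Finally, a vertex of $A$ that occurs in several runs is the first $A$-vertex of all but the earliest of them. Deleting the first $A$-vertex of every run therefore makes the $A$-sides disjoint. ∎

**Corollary 4.** *Let $r,m$ be positive integers and let $|P|\le r^3m$. There is a bipartite unit graph on $P$, with sides $A,B$ and at least $u(P)/2$ edges, with the following properties.*

1. *Its edges split into $O(r^2)$ subgraphs, called blocks, each with at most $rm$ vertices in $A$.*
2. *The edges of each block split into $O(r^2)$ subgraphs, called pieces, each with at most $2m$ vertices on either side.*
3. *Within a block, deleting one $B$-vertex from each piece makes their $B$-sides pairwise disjoint.*

*Proof.* A random partition $P=A\sqcup B$ separates half of the unit pairs on average, so some partition separates at least half. Take the separated pairs as edges.

Apply Lemma 3 with $(s,q)=(rm,r^2m)$. Each resulting block has at most $rm$ vertices in $A$ and at most $2r^2m$ in $B$. Apply Lemma 3 to each block, with the sides exchanged and $(s,q)=(2m,m)$. ∎

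Taking $m=1$ and $r=\lceil n^{1/3}\rceil$ gives $O(r^4)$ pieces with at most four edges each. This proves the Spencer–Szemerédi–Trotter bound
$$u(n)=O(n^{4/3}).\tag{1}$$

## 3. Small rigid graphs give few distances

A *wedge* is a path $aba'$ with two edges, and its *span* is $|a-a'|$. Let $D_v$ be the set of all spans of wedges in rigid unit graphs with at most $v$ vertices.

**Lemma 5.** $|D_v|\le 2^{O(v^2)}$.

*Proof.* Fix an abstract graph $H$ on $\{1,\dots,k\}$, with $3\le k\le v$, that contains the edges $12$ and $23$. There are $2^{O(v^2)}$ choices of $H$. It suffices to show that $|p_1-p_3|$ takes at most $5^{2k-4}$ values over the rigid unit placements $(p_1,\dots,p_k)$ of $H$.

Normalize $p_1=(1,0)$ and $p_2=(0,0)$. Call the remaining $d=2k-4$ coordinates $x_1,\dots,x_d$, and put
$$F(x)=\sum_{ij\in E(H)}\bigl(|p_i-p_j|^2-1\bigr)^2.$$
This is a nonnegative polynomial of degree 4. A rigid unit placement is an isolated zero of $F$, because the only normalized placements congruent to it are itself and its mirror image. We show that $F$ has at most $5^d$ isolated zeros.

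Take $M$ isolated zeros, and surround them by disjoint closed balls on whose boundaries $F>0$. For small $\varepsilon>0$, the function $F+\varepsilon\sum_i x_i^6$ is smaller at the centre of each ball than anywhere on its boundary. It therefore has a critical point inside each ball. These $M$ points satisfy
$$x_i^5=-\frac{1}{6\varepsilon}\,\frac{\partial F}{\partial x_i}\qquad(1\le i\le d).$$

The right-hand sides have degree at most 3, so substituting one for $x_i^5$ in a monomial lowers the total degree. By repeated substitution, every polynomial agrees on these $M$ points with a polynomial of degree at most 4 in each variable. Such polynomials form a space of dimension $5^d$. Every function on a finite set is the restriction of a polynomial, so $M\le 5^d$. ∎

## 4. Proof of Theorem 1

Let $|P|=n$ and $u(P)=u(n)$. For an integer $1\le m\le n$, apply Corollary 4 with $r=\lceil (n/m)^{1/3}\rceil$. Call a piece *bad* if it contains a rigid subgraph on at least four vertices. By (R), every other piece has $O(m^{7/6})$ edges.

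Such a rigid subgraph has minimum degree at least 2. Otherwise one vertex could be moved on its own, around its neighbour if it has one, and this would change its distance from some other vertex. So every bad piece contains a wedge $aba'$ with $a,a'\in A$ and span in $D_{4m}$. Different pieces give different wedges, since they share no edge.

Now fix a block. It has at most $rm$ vertices in $A$. By (1) and scaling, each distance occurs $O((rm)^{4/3})$ times among them. Two points have at most two common neighbours at unit distance. Hence the block has $O(|D_{4m}|(rm)^{4/3})$ bad pieces, each with at most $4m^2$ edges.

Summing over the $O(r^2)$ blocks gives
$$u(n)\lesssim r^2\Bigl(r^2m^{7/6}+|D_{4m}|\,(rm)^{4/3}m^2\Bigr)\lesssim \frac{n^{4/3}}{m^{1/6}}+n^{10/9}m^3|D_{4m}|.\tag{2}$$

For large $n$, take $m=\lfloor c\sqrt{\log n}\rfloor$ with $c>0$ a small constant. Lemma 5 gives $m^3|D_{4m}|\le n^{1/9}$. The last term of (2) is then at most $n^{11/9}$, and the first is $O(n^{4/3}/\log^{1/12}n)$. ∎

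## 5. Proof of Theorem 2

Apply Corollary 4 with $m=\lceil h^6\rceil$ and $r=\lceil(n/m)^{1/3}\rceil\approx n^{1/3}/h^2$. Some block has
$$\gtrsim \frac{n^{4/3}}{hr^2}\approx r^2h^7$$
edges. Extend its $A$-side to a set $P'\subseteq P$ of size $\min(n,rm)\approx n^{1/3}h^4$.

This block has $O(r^2)$ pieces. For a small constant $c>0$, the pieces with fewer than $ch^7$ edges carry at most half of its edges. By (1), every piece has $O(h^8)$ edges. So $\gtrsim r^2/h\approx n^{2/3}/h^5$ pieces have at least $ch^7$ edges.

Delete one $B$-vertex from each of these pieces to make their $B$-sides disjoint. Each piece loses at most $2m=o(h^7)$ edges, and so keeps $\gtrsim h^7$. Let $U_i$ be the resulting $B$-sides and $V_i\subseteq P'$ the $A$-sides. Each side has at most $2m\lesssim h^6$ vertices. Each side also has at least two vertices, because more than $2m$ edges remain. ∎

## 6. Two supplements

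Neither supplement is needed for the proofs above.

### A better exponent

**Proposition 6.** *Statement (R) implies $u(n)=O\bigl(n^{4/3}(\log\log n/\log n)^{1/6}\bigr)$.*

*Proof.* Adding edges preserves rigidity. So in Lemma 5 we need only those $H$ that are the graph of *all* unit pairs of some $k$-tuple $p^H$. We count them by the argument of Rónyai, Babai and Ganapathy [9]. Put
$$f_H(p)=\prod_{i<j,\ ij\notin E(H)}\bigl(|p_i-p_j|^2-1\bigr).$$
Then $f_H(p^{H'})\ne0$ exactly when $H'\subseteq H$. The matrix of these values is triangular in any order extending inclusion, with nonzero diagonal. Hence the $f_H$ are linearly independent.

They have degree less than $2k$ in each of $2k$ variables, so there are at most $(2k)^{2k}$ such graphs. The proof of Lemma 5 now gives $|D_v|\le v(10v)^{2v}$. Take $m=\lfloor c\log n/\log\log n\rfloor$ in (2), with $c>0$ small. ∎

### The wording of the conjecture

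As worded in the arXiv version of [7], the conjecture asks only that no *entire* neighbourhood be collinear. This condition is too weak. The following counterexample combines Dixon's mechanism [2] with the doubling in the hypercube example of [8].

For $N\ge2$, join every point $(i,0)$ to every point $(0,j)$, where $1\le i,j\le N$. Add a copy translated by $\tau=(\frac12,\frac12)$, and join each point to its translate. The graph has $4N$ vertices and more than $2N^2$ edges, and no neighbourhood is collinear. Consider any subgraph on at least three vertices.

- If it lies in one copy, two of its vertices lie on the same axis of that copy. The motion $(i,0)\mapsto(\sqrt{i^2+t},0)$, $(0,j)\mapsto(0,\sqrt{j^2-t})$ preserves edge lengths and changes their distance.
- If it meets both copies, it contains vertices $p$ and $p'+\tau$, where $p\ne p'$ belong to the first copy. Rotating $\tau$ preserves edge lengths and changes their distance.

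So no such subgraph is rigid. This is not a unit graph, and it does not affect (R). A natural repair is to require that no *three* neighbours of a vertex be collinear. Every unit graph satisfies this condition. The repaired conjecture therefore implies (R), and Theorem 1 and Proposition 6 apply to it.
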